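\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof. }}

\begin{document}

\title{The chromatic number of (cap, even hole)-free graphs, and a counterexample to the $\frac54$-conjecture for even hole-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em hole} is a chordless cycle with at least four vertices, and a {\em cap} is a hole together with a vertex whose neighbors on the hole are the two ends of an edge. Chen, Xu and Xu showed that $\chi(G)\le\lceil\frac54\omega(G)\rceil$ for (cap, even hole)-free graphs, and Huang, Zhou and Chang conjectured the same bound for all even hole-free graphs. We prove that every (cap, even hole)-free graph satisfies $\chi(G)=\lceil\chi_f(G)\rceil$, where $\chi_f$ is the fractional chromatic number. From this we derive a bound on $\chi(G)-\omega(G)$ that depends only on the clique blowups of holes in $G$. It implies the known bounds for this class and gives the extremal chromatic number for every clique number. We also disprove the conjecture: there is an even hole-free graph with $\omega=8$ and $\chi\ge 11$, and there are even hole-free graphs with $\chi\ge(\frac{51}{40}-o(1))\omega$.
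\end{abstract}

\section{Introduction}

Graphs are finite and simple, except for one auxiliary multigraph in Section 5. Terms not defined here can be found in \cite{BM}. We write $[k]=\{1,\ldots,k\}$, and $\chi(G)$, $\omega(G)$ and $\alpha(G)$ denote the chromatic, clique and stability numbers of $G$. A graph {\em contains} $H$ if it has an induced subgraph isomorphic to $H$, and is {\em $H$-free} otherwise. A {\em hole} is a chordless cycle with at least four vertices, and is {\em even} or {\em odd} according to its length. A {\em cap} is a hole together with a vertex whose neighbors on the hole are the two ends of an edge.

A {\em clique blowup} of $H$ arises by replacing the vertices of $H$ with disjoint cliques, two of which are complete to each other if the corresponding vertices are adjacent, and anticomplete otherwise. If all the cliques have size $N$, we denote it by $H^N$. The {\em fractional chromatic number} of $G$ is $\chi_f(G)=\min_{N\ge1}\chi(G^N)/N$. The minimum is attained \cite{SU}, and $\omega(G)\le\chi_f(G)\le\chi(G)$.

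A {\em binding function} of a class of graphs is a function $f$ with $\chi(G)\le f(\omega(G))$ throughout the class. Chudnovsky and Seymour \cite{CS} proved that $2\omega-1$ is a binding function of even hole-free graphs. For (cap, even hole)-free graphs, Cameron, da Silva, Huang and Vu\v{s}kovi\'c \cite{CSHV} obtained $\frac32\omega$. After improvements in \cite{WX,X}, Chen, Xu and Xu \cite{CXX} reached $\lceil\frac54\omega\rceil$.

For $q\ge2$, let ${\cal G}_q$ be the class of (cap, even hole)-free graphs with no hole of length less than $2q+1$. Thus ${\cal G}_2$ consists of all (cap, even hole)-free graphs. The bound
\begin{equation}\label{known}
\chi(G)\le\Big\lceil\frac{2q+1}{2q}\,\omega(G)\Big\rceil\qquad (G\in{\cal G}_q)
\end{equation}
was proved in \cite{CXX} for $q\le3$. In 2026, Liu, Sun and Wang \cite{LSW} and Deng and Zhu \cite{DZ} proved it for all $q$. Huang, Zhou and Chang \cite{HZC} established the bound $\lceil\frac54\omega\rceil$ for ($P_7$, even hole)-free graphs, and proposed that no second forbidden graph is needed.

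\begin{conjecture}\label{conj}{\em \cite[Conjecture 14.1]{HZC}}
Every even hole-free graph $G$ satisfies $\chi(G)\le\lceil\frac54\omega(G)\rceil$.
\end{conjecture}

Our first theorem replaces the inequality (\ref{known}) by an equality that holds for each graph of the class.

\begin{theorem}\label{exact}
Every (cap, even hole)-free graph $G$ satisfies $\chi(G)=\lceil\chi_f(G)\rceil$.
\end{theorem}

The class is closed under clique blowups, so the equality also holds for weighted colorings with arbitrary nonnegative integer weights. The closest earlier result is the formula of Maffray, Penev and Vu\v{s}kovi\'c \cite{MPV} for the chromatic number of a ring (Lemma~\ref{ring} below), which we use in the proof.

For an even hole-free graph $G$ and $j\ge1$, let $q_j(G)$ be the least $q\ge2$ such that $G$ contains $C_{2q+1}^{\,j}$, where $C_n$ is the cycle of length $n$. If there is no such $q$, put $q_j(G)=\infty$ and $1/q_j(G)=0$. This is always the case when $j>\omega(G)/2$.

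\begin{theorem}\label{local}
Every (cap, even hole)-free graph $G$ satisfies
$$\chi(G)\le\omega(G)+\Big\lceil\sum_{j\ge1}\frac1{q_j(G)}\Big\rceil .$$
\end{theorem}

For example, if $G$ contains no $C_n^{\,j+1}$ with $n\ge5$, then $\chi(G)\le\omega(G)+\lceil j/2\rceil$, however large $\omega(G)$ is.

\begin{corollary}\label{function}
For all $q\ge2$ and $\omega\ge1$, the largest chromatic number of a graph in ${\cal G}_q$ with clique number $\omega$ is $\omega+\lceil\frac{\omega-1}{2q}\rceil$.
\end{corollary}

This value is one less than (\ref{known}) when $\omega\equiv1\pmod{2q}$, and agrees with it otherwise. For clique blowups of a single odd hole, the extremal values were found in \cite{MPV}. Our proofs do not use (\ref{known}).

The last theorem shows that Conjecture~\ref{conj} is false, and that no additive constant repairs it. So the cap-free hypothesis cannot be removed from the theorem of Chen, Xu and Xu.

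\begin{theorem}\label{counter}
\begin{itemize}
\item[(i)] There is an even hole-free graph $G$ on $85$ vertices with $\omega(G)=8$ and $\chi(G)\ge11$.
\item[(ii)] For every $\varepsilon>0$ and every sufficiently large $\omega$, there is an even hole-free graph $G$ with $\omega(G)=\omega$ and $\chi_f(G)\ge(\frac{51}{40}-\varepsilon)\omega$.
\end{itemize}
\end{theorem}

Section 2 collects the structural tools. Theorems~\ref{exact}, \ref{local} and \ref{counter} are proved in Sections 3, 4 and 5. Section 5 can be read on its own.

\section{Notations and Preliminary Results}

A {\em clique cutset} is a clique, possibly empty, whose removal leaves a disconnected graph. A vertex is {\em universal} if it is adjacent to all other vertices. A {\em wheel} $(H,v)$ is a hole $H$ with a vertex $v\notin V(H)$ that has at least three neighbors on $H$.

A {\em wedge} is a path $abc$ on three vertices, and $b$ is its {\em center}. We identify $abc$ with $cba$. A wedge $abc$ is {\em admissible} in a graph $F$ if it lies on a hole of $F$ and
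\begin{itemize}
\item[(A1)] $F$ has no wheel $(H_1,v)$ with $a,b,c\in V(H_1)$ and $vb\in E(F)$;
\item[(A2)] $F$ has no wheel $(H_2,b)$ with $a,c\in V(H_2)$.
\end{itemize}

Let $xyz$ be an admissible wedge of $F'$. Add an induced $xz$-path $P$ with new internal vertices, and join $y$ to some of them so that $y$ has an odd number of neighbors on $P$, counting $x$ and $z$. We say that the resulting graph $F$ arises from $F'$ by a {\em good ear addition} along $xyz$.

The next two lemmas are the even hole-free cases of theorems in \cite{CCKV} and \cite{CSHV}. The general statements are reproduced in \cite[Section 2]{CXX}.

\begin{lemma}\label{ears}{\em \cite{CCKV}}
Every (triangle, even hole)-free graph with at least three vertices and no clique cutset can be built from a hole by a sequence of good ear additions.
\end{lemma}

\begin{lemma}\label{skeleton}{\em \cite{CSHV}}
Let $G$ be a (cap, even hole)-free graph that has a hole, but no clique cutset and no universal vertex. Then $G$ is a clique blowup, with nonempty cliques, of a triangle-free induced subgraph $F$ that has at least three vertices and no clique cutset.
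\end{lemma}

A {\em ring} is a graph whose vertices can be partitioned into cliques $X_1,\ldots,X_n$, with $n\ge4$ and indices modulo $n$, such that the closed neighborhoods of the vertices of each $X_i$ form a chain under inclusion with largest member $X_{i-1}\cup X_i\cup X_{i+1}$. By \cite[Corollary 1.3]{MPV}, the chromatic number of a ring is the maximum of its clique number and the numbers $\lceil |V(B)|/\alpha(B)\rceil$, where $B$ ranges over its induced subgraphs that are clique blowups of $C_n$ with nonempty cliques. We need the following consequence.

\begin{lemma}\label{ring}{\em \cite{MPV}}
A ring $R$ is $k$-colorable if $|A|\le k\,\alpha(R[A])$ for every nonempty $A\subseteq V(R)$.
\end{lemma}

Suppose that a (triangle, even hole)-free graph $F$ arises from $F'$ by a good ear addition along $xyz$, with path $P$. The neighbors $x=u_0,u_1,\ldots,u_r=z$ of $y$, in order along $P$, are the {\em spokes}. Here $r\ge2$ is even. For $i\in[r]$, the subpath of $P$ from $u_{i-1}$ to $u_i$ forms with $y$ an odd hole $H_i$, which we call a {\em sector}. Each sector has at most two vertices in $F'$.

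\begin{lemma}\label{wedges}
In this situation, every admissible wedge of $F$ is either an admissible wedge of $F'$, or a wedge of a sector with center different from $y$.
\end{lemma}
\pf Let $abc$ be admissible in $F$, and let $C$ be a hole of $F$ through it. Write $P^*$ for the interior of $P$. Conditions (A1) and (A2) pass to induced subgraphs, so $abc$ is admissible in $F'$ as soon as it lies on a hole of $F'$. We may therefore assume that $C$ meets $P^*$.

Suppose that $y\in V(C)$. A spoke in $P^*$ has degree 3, and its two neighbors on $P$ are not spokes. Hence $C$ has a vertex of $P^*$ that is not a spoke. Such vertices have degree 2, so $C$ is a sector. Replacing $y$ by $P$ in a hole of $F'$ through $xyz$ gives a hole that contains all spokes and forms a wheel with $y$. By (A2), $b\ne y$.

Suppose that $y\notin V(C)$. Then $C$ contains $P$, so $(C,y)$ is a wheel, and $b$ is not adjacent to $y$ by (A1). If $b\in V(P)$, then $b$ is not a spoke, and $abc$ is a wedge of a sector. Otherwise $b$ is an internal vertex of the $xz$-path $C-P^*$. Follow this path from $b$ in both directions up to the first neighbor of $y$. The subpath obtained forms with $y$ a hole of $F'$ through $abc$. \qed

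The last lemma of this section is an elementary fact about sets. Related extension lemmas for paths appear in \cite{WX,DZ,LSW}.

\begin{lemma}\label{chain}
Let $\Omega$ be a finite set and $r\ge1$. Let $n_0,\ldots,n_r\in\{0,\ldots,|\Omega|\}$, and let $g_1,\ldots,g_r$ be integers with $g_i\le\min\{n_{i-1},n_i\}$. Let $V_0,V_r\subseteq\Omega$ have sizes $n_0,n_r$. There are sets $V_1,\ldots,V_{r-1}\subseteq\Omega$ with $|V_i|=n_i$ and with $|V_{i-1}\cap V_i|\ge g_i$ for all $i\in[r]$ if and only if
$$|V_0\cap V_r|\ge\sum_{i=1}^r g_i-\sum_{i=1}^{r-1}n_i .$$
\end{lemma}
\pf Necessity follows by iterating $|V_0\cap V_i|\ge|V_0\cap V_{i-1}|+|V_{i-1}\cap V_i|-n_{i-1}$.

For sufficiency we use induction on $r$, the case $r=1$ being trivial. Let $g'=\sum_{i=1}^{r-1}g_i-\sum_{i=1}^{r-2}n_i$. Then $g'\le g_1\le n_0$ and $g'\le g_{r-1}\le n_{r-1}$. Put $a=\max\{g',0\}$ and $b=\max\{g_r,0\}$. Choose $A\subseteq V_0$ and $B\subseteq V_r$ of sizes $a$ and $b$ with the largest possible intersection. Then
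$$|A\cup B|=\max\{a,\ b,\ a+b-|V_0\cap V_r|\}\le n_{r-1}.$$
Indeed, the third term matters only if $a,b>0$, and then it is at most $n_{r-1}$ by hypothesis. Enlarge $A\cup B$ to a set $V_{r-1}$ of size $n_{r-1}$, and apply the induction hypothesis to $V_0$ and $V_{r-1}$. \qed

\section{Proof of Theorem~\ref{exact}}

The proofs of (\ref{known}) extend a coloring through the last ear, using the spare colors that the bound provides. With only $\lceil\chi_f\rceil$ colors, an arbitrary coloring need not extend. We instead replace the ear by an integral condition on the wedge to which it is attached, and carry such conditions through the induction.

Let $F$ be a triangle-free graph. A {\em weight} $w$ assigns a positive integer to each vertex, and a {\em demand} $d$ assigns a nonnegative integer to each wedge. A {\em $(w,d,k)$-coloring} $\phi$ assigns to each vertex $v$ a set $\phi(v)\subseteq[k]$ of size $w(v)$, so that adjacent vertices get disjoint sets and every wedge $abc$ satisfies
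$$m_\phi(abc):=k-|\phi(a)\cup\phi(b)\cup\phi(c)|\ge d(abc).$$
We first treat a single hole.

\begin{lemma}\label{hole}
Let $H$ be an odd hole with an $(Nw,Nd,Nk)$-coloring $\Phi$. Let $uyu'$ be a wedge of $H$, and put $\tau=\lceil m_\Phi(uyu')/N\rceil$.
\begin{itemize}
\item[(i)] $H$ has a $(w,d,k)$-coloring $\phi$ with $m_\phi(uyu')\ge\tau$.
\item[(ii)] Suppose that $d(uyu')=0$. Let $U,Y,U'\subseteq[k]$ have sizes $w(u),w(y),w(u')$, with $Y\cap(U\cup U')=\emptyset$ and $k-|U\cup Y\cup U'|\le\tau$. Then some $(w,d,k)$-coloring of $H$ gives $u,y,u'$ the sets $U,Y,U'$.
\end{itemize}
\end{lemma}
\pf Define a graph $R(w,d)$ as follows. For each $v\in V(H)$, take a clique $X_v=Q_v\cup T_v$, where $|Q_v|=w(v)$ and $|T_v|$ is the demand of the wedge with center $v$. Whenever $v$ and $v'$ are adjacent, join $Q_v$ completely to $X_{v'}$. This graph is a ring, and the sets $T_v$ are pairwise anticomplete. Hence the $(w,d,k)$-colorings of $H$ are exactly the families of color sets that $k$-colorings of $R(w,d)$ place on the cliques $Q_v$.

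(i) Let $d^*$ be obtained from $d$ by changing the value at $uyu'$ to $\tau$, and note that $\tau\ge d(uyu')$. Let $D$ be obtained from $Nd$ by changing that value to $m_\Phi(uyu')$. Put $R=R(w,d^*)$ and $R^+=R(Nw,D)$. The coloring $\Phi$ shows that $R^+$ is $Nk$-colorable.

Take a nonempty $A\subseteq V(R)$. Let $B$ be the union of those cliques $Q_v$ and $T_v$ that meet $A$, and let $B^+$ be the union of the corresponding cliques of $R^+$, which are also nonempty. The vertices of any one of these cliques have the same closed neighborhood, so $\alpha(R^+[B^+])=\alpha(R[A])$. Thus $|B^+|\le Nk\,\alpha(R[A])$. Every clique $Q_v$ or $T_v$ other than $T_y$ is exactly $N$ times as large in $R^+$ as in $R$, and $T_y$ is rounded up. Therefore
$$|A|\le|B|=\lceil|B^+|/N\rceil\le k\,\alpha(R[A]).$$
By Lemma~\ref{ring}, $R$ is $k$-colorable, which proves (i).

(ii) Let $m=k-|U\cup Y\cup U'|$. By (i), there is a $(w,d,k)$-coloring $\phi$ with $m_\phi(uyu')\ge m$. Choose one with $m_\phi(uyu')$ as small as possible subject to this. If equality holds, a permutation of the colors finishes the proof.

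Suppose that $m_\phi(uyu')>m$. Then some color $\gamma$ lies in $\phi(u)\cap\phi(u')$, and some color $\delta$ lies in none of $\phi(u),\phi(y),\phi(u')$. Extend $\phi$ to a $k$-coloring of $R(w,d)$, in which $T_y=\emptyset$. Let $a\in Q_u$ and $a'\in Q_{u'}$ be the vertices of color $\gamma$. Neither $\gamma$ nor $\delta$ appears on $X_y$.

We claim that $a$ and $a'$ lie in different components of the subgraph induced by the colors $\gamma$ and $\delta$. Otherwise there is an induced $aa'$-path $L$ of even length that avoids $X_y$. Suppose that two vertices of $L$ lie in the same $X_v$. Their closed neighborhoods are nested, so the one with the smaller closed neighborhood is an end of $L$. But $a$ and $a'$ have the largest closed neighborhoods in $X_u$ and $X_{u'}$. Hence the two neighborhoods are equal and both vertices are ends of $L$, which is impossible as $a$ and $a'$ are nonadjacent. So $L$ has exactly one vertex in each $X_v$ with $v\ne y$. Its length is then $|V(H)|-2$, which is odd. This proves the claim.

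Exchange $\gamma$ and $\delta$ on the component of $a$. This replaces $\gamma$ by $\delta$ in $\phi(u)$, and leaves $\phi(y)$ and $\phi(u')$ unchanged. Thus $m_\phi(uyu')$ drops by exactly one, contrary to the choice of $\phi$. \qed

\begin{lemma}\label{round}
Let $F$ be a (triangle, even hole)-free graph built from a hole by good ear additions. Let $w$ be a weight, and let $d$ be a demand that is positive only on admissible wedges. If $F$ has an $(Nw,Nd,Nk)$-coloring for some $N\ge1$, then it has a $(w,d,k)$-coloring.
\end{lemma}
\pf Let $\Phi$ be the given coloring. We use induction on the number of ears. If $F$ is a hole, apply Lemma~\ref{hole}(i). Otherwise let $F$ arise from $F'$ by a good ear addition along $xyz$, with spokes $u_0,\ldots,u_r$ and sectors $H_1,\ldots,H_r$. By Lemma~\ref{wedges}, $d(u_{i-1}yu_i)=0$ for all $i\in[r]$. Put
$$\tau_i=\lceil m_\Phi(u_{i-1}yu_i)/N\rceil,\qquad
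n_i=\begin{cases}k-w(y)-w(u_i)&\text{if $i$ is even},\\ w(u_i)&\text{if $i$ is odd}.\end{cases}$$
For $i\in[r]$, let $e(i)$ be the even one of $i-1$ and $i$. Define the integers
$$g_i=n_{e(i)}-\tau_i,\qquad g=\sum_{i=1}^r g_i-\sum_{i=1}^{r-1}n_i .$$

Consider any assignment $\psi$ of color sets to $y$ and the spokes in which the sets of the spokes avoid $\psi(y)$. Let $\Omega^\psi$ be the set of colors outside $\psi(y)$. Put $V_i^\psi=\Omega^\psi\setminus\psi(u_i)$ for even $i$, and $V_i^\psi=\psi(u_i)$ for odd $i$. Since $r$ is even,
\begin{equation}\label{dictionary}
m_\psi(u_{i-1}yu_i)=|V_{e(i)}^\psi|-|V_{i-1}^\psi\cap V_i^\psi|
\quad\text{and}\quad
m_\psi(xyz)=|V_0^\psi\cap V_r^\psi| .
\end{equation}

For $\psi=\Phi$ we have $|V_i^\Phi|=Nn_i$, and (\ref{dictionary}) gives $|V_{i-1}^\Phi\cap V_i^\Phi|\ge Ng_i$. In particular, $0\le n_i\le k-w(y)$ and $g_i\le\min\{n_{i-1},n_i\}$. By the necessity part of Lemma~\ref{chain}, $m_\Phi(xyz)\ge Ng$.

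Define a demand $d'$ on $F'$ by $d'(xyz)=\max\{d(xyz),g\}$, and $d'=d$ on all other wedges of $F'$. The wedge $xyz$ is admissible in $F'$, and no wedge of a sector lies in $F'$. So by Lemma~\ref{wedges}, $d'$ is positive only on admissible wedges of $F'$. The restriction of $\Phi$ to $F'$ is an $(Nw,Nd',Nk)$-coloring. By induction, $F'$ has a $(w,d',k)$-coloring $\phi$.

Now $|V_0^\phi\cap V_r^\phi|=m_\phi(xyz)\ge g$. Apply the sufficiency part of Lemma~\ref{chain} with $\Omega=[k]\setminus\phi(y)$. By (\ref{dictionary}), it gives sets $\phi(u_1),\ldots,\phi(u_{r-1})\subseteq\Omega$ of the required sizes such that $m_\phi(u_{i-1}yu_i)\le\tau_i$ for all $i\in[r]$. By Lemma~\ref{hole}(ii), applied with the restriction of $\Phi$ to $H_i$, the sets on $u_{i-1},y,u_i$ extend to a $(w,d,k)$-coloring of $H_i$.

These colorings and the coloring of $F'$ agree on their common vertices. Every edge of $F$ lies in $F'$ or in a sector, and by Lemma~\ref{wedges} so does every wedge of positive demand. Hence their union is a $(w,d,k)$-coloring of $F$. \qed

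\noindent{\bf Proof of Theorem~\ref{exact}.} We show by induction on $|V(G)|$ that $\chi(G)\le k:=\lceil\chi_f(G)\rceil$. If $G$ has no hole, then it is chordal and $\chi(G)=\omega(G)\le k$. If $G$ has a clique cutset, then $\chi(G)=\chi(G')$ for some proper induced subgraph $G'$, and $\chi_f(G')\le\chi_f(G)$. Deleting a universal vertex lowers both $\chi$ and $\chi_f$ by one. In these two cases we are done by induction.

In the remaining case, Lemmas~\ref{ears} and \ref{skeleton} show that $G$ is a clique blowup of a graph $F$ as in Lemma~\ref{round}, with positive clique sizes $w(v)$. Choose $N$ with $\chi(G^N)=N\chi_f(G)\le Nk$. Then $F$ has an $(Nw,0,Nk)$-coloring. By Lemma~\ref{round} it has a $(w,0,k)$-coloring, so $G$ is $k$-colorable. \qed

\section{Proof of Theorem~\ref{local}}

By Theorem~\ref{exact}, it is enough to bound $\chi_f$. The next lemma also follows from (\ref{known}), but it has a short direct proof.

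\begin{lemma}\label{kneser}
If $F\in{\cal G}_q$ is triangle-free, then $\chi_f(F)\le2+1/q$.
\end{lemma}
\pf We assign $q$-subsets of $\mathbb Z_{2q+1}$ to the vertices so that adjacent vertices get disjoint sets. Such assignments can be glued along a clique cutset after permuting colors, and graphs with at most two vertices are trivial. By Lemma~\ref{ears}, we may assume that $F$ is built from a hole by good ear additions.

Give the $i$th vertex of $C_{2q+1}$ the set $\{iq+1,\ldots,iq+q\}$. These sets are distinct, and consecutive ones are disjoint. For a longer odd hole, replace one edge by an odd path on which the two sets of that edge alternate. So every odd hole of length at least $2q+1$ has an assignment in which the ends of a prescribed wedge $uyu'$ get different sets. Two different $q$-sets that avoid the set of $y$ meet in exactly $q-1$ colors. Hence, by permuting colors, any assignment to $uyu'$ with different sets on $u$ and $u'$ extends to the hole.

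Now consider an ear added along $xyz$. There are $q+1\ge3$ sets that avoid the set of $y$, and $r\ge2$. So we can choose sets for $u_1,\ldots,u_{r-1}$ such that consecutive spokes get different sets, and then extend to each sector. \qed

\noindent{\bf Proof of Theorem~\ref{local}.} Write $\omega=\omega(G)$ and $q_j=q_j(G)$. The sum $\sum_j1/q_j$ does not increase on passing to an induced subgraph. As in the proof of Theorem~\ref{exact}, we may therefore assume that $G$ is a clique blowup of a triangle-free graph $F\in{\cal G}_2$, with positive clique sizes $w(v)$.

We split $G$ into layers, in the spirit of the peeling argument of \cite[Section 3]{CXX}. Number the vertices of each clique $1,\ldots,w(v)$. For $j\le\omega/2$, let $G_j$ be induced by the vertices numbered $j$ or $\omega+1-j$. If $\omega$ is even, these layers partition $V(G)$. If $\omega$ is odd, the vertices numbered $(\omega+1)/2$ are left over, and they form a stable set.

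If $w(v)\ge\omega+1-j$, then every neighbor of $v$ has weight less than $j$ and contributes nothing to $G_j$. So $G_j$ is the disjoint union of some isolated edges and a copy of
$$F_j=F[\{v: j\le w(v)\le\omega-j\}].$$
For every hole $C$ of $F_j$, the graph $G$ contains $C^j$. Thus $F_j\in{\cal G}_{q_j}$ if $q_j$ is finite, and $F_j$ is a forest otherwise. By Lemma~\ref{kneser}, $\chi_f(G_j)\le2+1/q_j$. Since $\chi_f$ is subadditive over vertex partitions, $\chi_f(G)\le\omega+\sum_j1/q_j$. Theorem~\ref{exact} completes the proof. \qed

\noindent{\bf Proof of Corollary~\ref{function}.} Put $j=\lfloor\omega/2\rfloor$, and note that $\lceil j/q\rceil=\lceil\frac{\omega-1}{2q}\rceil$. For $G\in{\cal G}_q$ with clique number $\omega$, the sum in Theorem~\ref{local} has at most $j$ nonzero terms, each at most $1/q$. This gives the upper bound.

For the lower bound, take $C_{2q+1}^{\,j}$ and add a universal vertex if $\omega$ is odd. Holes and caps have no universal vertex and no two vertices with equal closed neighborhoods, so this graph is in ${\cal G}_q$. Its clique number is $\omega$. Since $\chi(C_{2q+1}^{\,j})\ge\lceil(2q+1)j/q\rceil$, its chromatic number is at least $\omega+\lceil j/q\rceil$. \qed

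\section{Proof of Theorem~\ref{counter}}

Our examples consist of a chordal graph and one further clique whose vertices have nested neighborhoods. They are built from the following data.

Let $\omega>t\ge1$ be integers. An {\em $(\omega,t)$-tree} is a tree with bipartition $(U,S)$, in which each node $s\in S$ has a {\em level} $\ell(s)\in\{t+1,\ldots,\omega\}$ and each edge has a positive integer {\em multiplicity}, such that
\begin{itemize}
\item[(T1)] the multiplicities of the edges at each $s\in S$ sum to $\ell(s)$;
\item[(T2)] for each $u\in U$ and $t\le i\le\omega$, the multiplicities of the edges $us$ with $\ell(s)\le i$ sum to at most $i-t$.
\end{itemize}

\begin{lemma}\label{tree}
For every $(\omega,t)$-tree there is an even hole-free graph $G$ with $t|U|+\sum_{s\in S}\ell(s)+\omega-t$ vertices such that
$$\omega(G)=\omega\qquad\text{and}\qquad\chi_f(G)\ge\omega+\frac{t|S|}{|U|}.$$
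\end{lemma}
\pf Attach to each $u\in U$ a new leaf of level $t$ by an edge of multiplicity $t$. Let $M$ be the multigraph in which every edge is repeated according to its multiplicity. Each edge of $M$ has exactly one end in $U$, and we give it the level of its other end. By (T1) and (T2), for $t\le i\le\omega$,
\begin{equation}\label{load}
\text{every node of $M$ is incident with at most $i$ edges of level at most $i$.}
\end{equation}

Let $G$ consist of the line graph $L(M)$ and a clique $Z=\{z_{t+1},\ldots,z_\omega\}$, where $z_i$ is adjacent to exactly those edges of $M$ whose level is less than $i$. By (T1), $|E(M)|=t|U|+\sum_{s\in S}\ell(s)$, so $G$ has the stated number of vertices.

\smallskip
{\em Clique number.} Let $K$ be a clique of $G$ that meets $E(M)$, and let $i$ be the largest level of an edge in $K$. The edges in $K$ share a node, so there are at most $i$ of them by (\ref{load}). Also $K\cap Z\subseteq\{z_{i+1},\ldots,z_\omega\}$. Hence $|K|\le\omega$. The set $Z$ and the $t$ edges at a new leaf form a clique of size $\omega$.

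\smallskip
{\em Holes.} The graph $L(M)$ is chordal, as the underlying simple graph of $M$ is a tree. So every hole $C$ of $G$ meets $Z$. The closed neighborhoods of the vertices of $Z$ are nested, and no two vertices of a hole have nested closed neighborhoods. Hence $C$ has exactly one vertex $z_i$ in $Z$.

Write $C=z_ie_0e_1\cdots e_pz_i$, where $p\ge2$. Then $e_0,\ldots,e_p$ are the consecutive edges of a path in $M$. The levels of $e_0$ and $e_p$ are less than $i$, while those of $e_1,\ldots,e_{p-1}$ are at least $i$. Two edges of different levels can meet only in $U$. So the path formed by $e_1,\ldots,e_{p-1}$ has both ends in $U$, and its length $p-1$ is even. Thus the length $p+2$ of $C$ is odd.

\smallskip
{\em Fractional chromatic number.} Consider a $k$-coloring of $G^N$. Each color class, restricted to the copies of $E(M)$, corresponds to a matching of $M$, and so has at most $|U|$ members. If the color appears on a copy of $z_i$, then this matching uses only edges of level at least $i>t$. It then has at most $|\{s\in S:\ell(s)\ge i\}|$ members. The copies of $Z$ receive $N(\omega-t)$ distinct colors, and
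$$\sum_{i=t+1}^{\omega}|\{s\in S:\ell(s)\ge i\}|=\sum_{s\in S}(\ell(s)-t).$$
Counting the copies of $E(M)$ gives
$$N\Big(t|U|+\sum_{s\in S}\ell(s)\Big)\le N\sum_{s\in S}(\ell(s)-t)+\big(k-N(\omega-t)\big)|U| .$$
This rearranges to $k/N\ge\omega+t|S|/|U|$. \qed

\noindent{\bf Proof of Theorem~\ref{counter}.} (i) Let $U=\{u_0,\ldots,u_4,u'_0,\ldots,u'_4\}$, and let $S$ consist of the following seven nodes:
\begin{itemize}
\item a node of level 5 joined to $u_0,u_1,u_2$ with multiplicities $1,2,2$;
\item a node of level 5 joined to $u_0,u_3,u_4$ with multiplicities $1,2,2$;
\item for $0\le i\le4$, a node of level 8 joined to $u_i,u'_i$ with multiplicities $3,5$.
\end{itemize}
Each $u_i$ has total multiplicity 2 at level 5 and 3 at level 8, and each $u'_i$ has multiplicity 5 at level 8. So this is an $(8,3)$-tree. Lemma~\ref{tree} gives an even hole-free graph on $30+50+5=85$ vertices with $\omega=8$ and $\chi_f\ge8+\frac{21}{10}>10$.

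\smallskip
(ii) We construct $(5,2)$-trees $T_0,T_1,\ldots$. An {\em arm} at $u\in U$ is a node of level 5 joined to $u$ with multiplicity 2, together with a leaf in $U$ joined to that node with multiplicity 3.

The tree $T_0$ has a node of level 3 joined with multiplicity 1 to three nodes of $U$, each of which carries an arm. It is a $(5,2)$-tree with $|S|=4$ and $|U|=6$. Let $T^-$ be obtained from $T_0$ by deleting one arm, and call the node that carried it the {\em root}. Then $T^-$ has three nodes in $S$ and five in $U$.

To obtain $T_{n+1}$ from $T_n$, choose an arm, call its node of level 5 $s$, and delete its leaf. Then add
\begin{itemize}
\item three copies of $T^-$, with roots $r_1,r_2,r_3$;
\item two nodes $a,b\in U$, a node $s'$ of level 4, and a node $s''$ of level 5;
\item edges $sr_1,\ as',\ s'b,\ s''r_2,\ s''r_3$ of multiplicity 2, and edges $sa,\ bs''$ of multiplicity 1.
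\end{itemize}
The result is a tree, and it again has an arm. The multiplicities at $s,s',s''$ sum to $5,4,5$. Each of $a$ and $b$ has multiplicity 2 at level 4 and 1 at level 5. Each $r_i$ has multiplicity 1 at level 3 and 2 at level 5. So (T1) and (T2) still hold. The step increases $|S|$ by $9+2=11$ and $|U|$ by $15+2-1=16$.

By Lemma~\ref{tree}, $T_n$ yields an even hole-free graph $G_n$ with $\omega(G_n)=5$ and
$$\frac{\chi_f(G_n)}{5}\ge1+\frac25\cdot\frac{4+11n}{6+16n}.$$
The right side tends to $\frac{51}{40}$. Fix $n$ for which it exceeds $\frac{51}{40}-\frac\varepsilon2$. Given $\omega$, put $N=\lfloor\omega/5\rfloor$ and add $\omega-5N$ universal vertices to $G_n^N$. Neither operation creates an even hole. The resulting graph has clique number $\omega$ and fractional chromatic number at least $N\chi_f(G_n)$, which is at least $(\frac{51}{40}-\varepsilon)\omega$ when $\omega$ is large. \qed

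\noindent{\bf Remark:} The graph $G_0$ has 33 vertices, clique number 5 and chromatic number at least 7. So the function in Corollary~\ref{function}, which equals 6 for $q=2$ and $\omega=5$, already fails at this clique number once caps are allowed.

The optimal binding function $f$ of all even hole-free graphs is not determined here. Theorem~\ref{counter} and \cite{CS} give $(\frac{51}{40}-o(1))\omega\le f(\omega)\le2\omega-1$, and we do not claim that the lower bound is best possible. We also do not know whether Conjecture~\ref{conj} fails for some $\omega\le7$, or whether Theorem~\ref{exact} holds for all even hole-free graphs.

\end{document}
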